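\documentclass{amsart}
\usepackage{amsmath, amsfonts, amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\jb}[1]{\langle #1 \rangle}
\newcommand{\Wb}{\overline{W}}
\newcommand{\wb}{\overline{w}}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\numberwithin{lemma}{section}
\title[Stability of Alfv\'en waves of arbitrary amplitude]{Decay estimates for force-free fields under the null condition and the stability of Alfv\'en waves of arbitrary amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We study force-free electrodynamics with a general Lagrangian in three space dimensions. In this quasilinear system one of the two light cones collapses to a pair of rays, and the corresponding Alfv\'en waves do not disperse. Assuming the null condition for the other family of waves, we prove decay estimates on the cylinders $t^2-z^2=\mathrm{const}$ for solutions whose weighted norm may be large. As an application, we show that Alfv\'en waves of finite length and arbitrary amplitude, including plane waves and localized packets, are globally nonlinearly stable under compactly supported perturbations. The result covers the Maxwell and Born--Infeld Lagrangians.
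\end{abstract}
\maketitle

\section{Introduction}\label{sec1}
The null condition of Klainerman \cite{Kla} and Christodoulou \cite{Chr} gives global solutions to quadratic quasilinear wave equations in three space dimensions. It has also been adapted to systems with several propagation speeds (see \cite{Sid,SidTu,Yok}, for example). In these theorems the solution is small and each of its components disperses. We prove a global existence theorem under the null condition in a situation from plasma physics where neither is true.

We write points of Minkowski space as $(t,x,z)$ with $x=(x_1,x_2)\in\R^2$. The symbols $\nabla$, $\dv$, $\curl$, and $\Delta$ refer to $x$ alone. Let $F$ be a two-form, with electric and magnetic parts $E$ and $B$, and put $b=(|B|^2-|E|^2)^{1/2}$. The equations of force-free electrodynamics are
\begin{equation}\label{FFE}
dF=0,\qquad F\wedge F=0,\qquad F_{\mu\nu}\,\pa_\sigma\Bigl(\frac{L'(b)}{b}F^{\sigma\nu}\Bigr)=0,\qquad b\in\mathcal I.
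\end{equation}
Here $\mathcal I\subset(0,\infty)$ is an open interval containing $1$. We always assume that $L\in C^\infty(\mathcal I)$ satisfies the hyperbolicity and causality condition
$$
0<bL''(b)\le L'(b).
$$
The Maxwell case $L=b^2/2$ is the standard model for magnetospheres of pulsars and black holes \cite{GJ1}. For general $L$, see \cite{FG,GI}. Smooth data on a slice $t=\mathrm{const}$ are called {\it admissible} if $E\cdot B=0$, $b\in\mathcal I$, and $B$ is divergence free in $\R^3$.

The linearization at the uniform magnetic field $dx_1\wedge dx_2$ has two kinds of waves. The {\it fast waves} are governed by $\pa_t^2-\pa_z^2-c^2\Delta$, where $c=(L''(1)/L'(1))^{1/2}\le1$. The {\it Alfv\'en waves} are governed by $\pa_t^2-\pa_z^2$, and do not decay. We say that the {\it null condition} holds if
\begin{equation}\label{Null}
L'L'''=3L''(L''-L')\quad\mbox{at $b=1$}.
\end{equation}
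It means that the quadratic self-interaction of a fast wave vanishes (see (\ref{NullForm}) below). It holds for $L=b^2/2$, where $c=1$, and for the Born--Infeld Lagrangians $L=(a^2+b^2)^{1/2}$, $a>0$, where $c<1$.

Put $u_\pm=t\mp z$. Let $\psi_\pm(u,x)$ be smooth functions which vanish for large $|u|$ and satisfy
\begin{equation}\label{Symb}
|\pa_u^k\pa_x^\alpha\psi_\pm(u,x)|\le C_{k,\alpha}\jb{x}^{1-|\alpha|}\quad(k\ge0,\ |\alpha|\ge1),
\end{equation}
where $\jb{x}=(1+|x|^2)^{1/2}$. We set
\begin{equation}\label{Alf}
F^*=dx_1\wedge dx_2+\sum_\pm d\psi_\pm(u_\pm,x)\wedge du_\pm.
\end{equation}
If the two terms of the sum have disjoint supports, for instance if one of them is zero, then $F^*$ is an exact solution of (\ref{FFE}) with $b=1$ (see \cite{GJ2,GZ} for the Maxwell case, and Lemma~\ref{Form}). This class contains the plane waves $\psi=x\cdot f(u)$ and all compactly supported packets. The field of the wave may be arbitrarily large compared with the uniform field.

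\begin{theorem}\label{Main}
Assume {\rm(\ref{Null})} and {\rm(\ref{Symb})}, and suppose that the two waves in {\rm(\ref{Alf})} have disjoint supports in $t\ge0$. For any $R,\ve>0$ there exist $\ve_0,C>0$ with the following property. Let $F(0)$ be admissible data such that $F(0)-F^*(0)$ is supported in $|x|^2+z^2\le R^2$ and has $H^{10}(\R^3)$ norm at most $\ve_0$. Then {\rm(\ref{FFE})} has a unique smooth solution on $[0,\infty)\times\R^3$ with these data, and $|F-F^*|\le\ve$ everywhere. Moreover, there are functions $\theta_\pm(u,x)$, with $\nabla\theta_\pm$ bounded and continuous, such that
\begin{align}
|b-1|&\le C\jb{t-z}^{-1/2}\jb{t+z}^{-1/2},\label{As1}\\
\Bigl|F-F^*-\sum_\pm\sum_{i=1,2}\pa_i\theta_\pm(u_\pm,x)\,dx_i\wedge du_\pm\Bigr|&\le C\jb{t}^{-1/20}.\label{As2}
\end{align}
\end{theorem}

Thus no shock forms, the field stays magnetically dominated, and it converges uniformly to a pair of Alfv\'en waves close to the original one.

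The characteristics and the local theory of the Maxwell case were studied by Komissarov \cite{Kom}, Pfeiffer and MacFadyen \cite{PM}, and Carrasco and Reula \cite{CR}. The stability of some exact force-free solutions has been examined by linear analysis \cite{YZ} and numerically \cite{ZMP}. We know of no earlier nonlinear stability theorem for large waves of the form (\ref{Alf}). For incompressible magnetohydrodynamics, which has no fast waves, global existence near a uniform field is due to Bardos, Sulem, and Sulem \cite{BSS} (see also \cite{CL,HXY,WZ}). Their observation that only waves travelling in opposite directions interact is essential here too. Large plane waves are known to be stable for the membrane equation, by Abbrescia and Wong \cite{AW} and Liu and Zhou \cite{LZ}. On the other hand, Anderson and Zbarsky \cite{AZ} found systems satisfying the null condition whose plane waves are linearly unstable.

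Half of the Lorentz boosts and rotations and more are useless for our problem: the four which tilt the $z$-axis produce a factor $t$ when applied to a packet. Katayama and Kubo \cite{KK}, following John \cite{Joh}, showed that the extra decay needed for null forms can be derived from the equation itself with a reduced set of vector fields. We adopt this point of view, but with a different set. Both kinds of waves have speed $1$ in the $z$-direction, so we can keep the boost $z\pa_t+t\pa_z$, and we also keep the scaling operator.

Our idea is to use $\tau=(t^2-z^2)^{1/2}$ as the time, and to boost the unknowns accordingly. An Alfv\'en wave of any amplitude then has size $O(\tau^{-1})$, and (\ref{FFE}) becomes a perturbation of the two-dimensional acoustic system. Since $\tau^{-1}$ is not integrable and its coefficient is large, two more ingredients are needed. One is a closed system of transport inequalities in $1+1$ dimensions for the Alfv\'en waves. The other is a corrected energy whose fluxes through both families of planes $u_\pm=\mathrm{const}$ are positive. They lead to Theorem~\ref{Decay}, from which Theorem~\ref{Main} will follow.

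\section{The Main Result}\label{sec2}
We first introduce the unknowns. Put $n_\pm=\pa_t\pm\pa_z$. A dot between space-time vectors denotes the Minkowski product, so that $n_+\cdot n_-=-2$. For $v_\pm\in\R^2$ we define null vectors $\ell_\pm$ and a number $\chi$ by
$$
\ell_\pm=n_\pm+v_\mp\cdot\nabla+\frac{|v_\mp|^2}{4}n_\mp,\qquad
\chi=-\frac{\ell_+\cdot\ell_-}{2}=1-\frac{v_+\cdot v_-}{2}+\frac{|v_+|^2|v_-|^2}{16}.
$$
A two-form with $F\wedge F=0$ and $b>0$ is determined by $b$ and the ordered pair of null directions in its kernel. Since $v_\mp$ is a stereographic coordinate for the direction of $\ell_\pm$, the formulas
\begin{equation}\label{Chart}
F=\frac{b}{2\chi}\,(dt\wedge dz\wedge dx_1\wedge dx_2)(\ell_-,\ell_+,\cdot,\cdot),\qquad \beta=\log\frac{L'(b)}{L'(1)}
\end{equation}
define a chart $(v_+,v_-,\beta)$, with $\chi>0$ and $b\in\mathcal I$, on the manifold of such forms. All solutions below take values in this chart. On its compact subsets,
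\begin{equation}\label{Exp}
F=dx_1\wedge dx_2+\frac12\sum_\pm(v_\pm^1dx_2-v_\pm^2dx_1)\wedge du_\pm+O(|\beta|+|v_+||v_-|).
\end{equation}
In particular, $F^*$ corresponds to $v^*_\pm=2(\pa_2\psi_\pm,-\pa_1\psi_\pm)$ and $\beta=0$.

For $t>|z|$ we write $t=\tau\cosh\eta$ and $z=\tau\sinh\eta$, and put
$$
D_\pm=\pa_\tau\pm\tau^{-1}\pa_\eta=e^{\pm\eta}n_\pm.
$$
Then $u_\pm=\tau e^{\mp\eta}$, $D_\pm u_\pm=0$, and $D_\mp u_\pm=2u_\pm/\tau$. We set $\wb_\pm=e^{\mp\eta}v_\pm$ and $w^*_\pm=e^{\mp\eta}v^*_\pm$, and
$$
\Wb=(\wb_+,\wb_-,\beta),\qquad W^*=(w_+^*,w_-^*,0),\qquad W=\Wb-W^*=(w_+,w_-,\beta).
$$
The perturbation $W$ will be supported in the cone $\K=\{(|x|^2+z^2)^{1/2}\le t-1\}$. In $\K$ we have
$$
|x|\le\tau,\qquad 1\le u_\pm\le\tau^2,\qquad t\le\tau^2.
$$

Let $r=|x|$, $\omega=x/r$, and $x^\perp=(-x_2,x_1)$. We use the vector fields
$$
\pa_1,\quad\pa_2,\quad\pa_\eta,\quad\Omega=x^\perp\cdot\nabla,\quad S=\tau\pa_\tau+r\pa_r.
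$$
They act componentwise, except that $\Omega$ acts on vectors and tensors of $\R^2$ as the Lie derivative; thus $\Omega w=x^\perp\cdot\nabla w-w^\perp$. We write $\Gamma^\alpha$ for a product of $|\alpha|$ of these fields in any order, and $|f|_s=\sum_{|\alpha|\le s}|\Gamma^\alpha f|$. We fix
$$
\gamma=1/20,\qquad\delta=1/1000.
$$
The norm of $L^2(\R^2_x)$ at fixed $(\tau,\eta)$ is denoted by $\|\cdot\|$, and $\|f\|_*=\|\jb{x}^\gamma f\|$. Finally we define
\begin{align*}
J_\pm(\tau,\eta)&=\tau\sum_{|\alpha|\le5}\|\curl\Gamma^\alpha w_\pm\|_*,\\
\M(\tau)&=\tau^{(1-\delta)/2}\Bigl(\int\bigl\||W|_8\bigr\|^2d\eta\Bigr)^{1/2}
+\tau^{1-3\delta}\sup_{\eta,x}|W|_4+\sum_\pm\sup_\eta u_\pm^\gamma J_\pm.
\end{align*}

\begin{theorem}\label{Decay}
Assume {\rm(\ref{Null})} and {\rm(\ref{Symb})}, and suppose that the two waves in {\rm(\ref{Alf})} have disjoint supports in $t\ge t_0$, where $t_0\ge1$. For every $M>0$ there exist $T_M>t_0$ and $C_M>0$ with the following property. Let $\tau_1\ge T_M$, and let $F$ be a smooth solution of {\rm(\ref{FFE})} near $\{\tau=\tau_1\}$ such that $F=F^*$ outside $\K$ and $\M(\tau_1)\le M$. Then there is a unique smooth solution on $\{\tau\ge\tau_1\}$ with the same values on $\{\tau=\tau_1\}$. It equals $F^*$ outside $\K$, and
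$$
\M(\tau)\le C_M\quad\mbox{for all $\tau\ge\tau_1$}.
$$
\end{theorem}

{\it Remark}. (1) The constant $M$ is arbitrary. Hence the theorem allows large fast waves as well as large Alfv\'en waves. We use this at the end of section~\ref{sec4} to exhibit stable solutions which contain both.
\smallskip\\
(2) The collision of two large waves is not covered. Such a collision can drive $b$ to zero, already for plane waves (see \cite{Miz} and its references).
\smallskip\\
(3) We do not prove that (\ref{Null}) is necessary. The number of derivatives and the exponent in (\ref{As2}) have not been optimized.
\medskip

Theorem~\ref{Decay} is proved in section~\ref{sec3}, and Theorem~\ref{Main} in section~\ref{sec4}. In section~\ref{sec3}, the letter $C$ denotes constants depending only on $L$ and $\psi_\pm$.

\section{Proof of Theorem \ref{Decay}}\label{sec3}
We begin by rewriting (\ref{FFE}). Let $\Pi$ be the orthogonal projection onto the plane orthogonal to $\ell_+$ and $\ell_-$. For $i=1,2$, put
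\begin{equation}\label{Frame}
m_i^\pm=\Pi\frac{\pa\ell_\mp}{\pa v_\pm^i}=\pa_i+\frac{v^i_\pm}{2}n_\pm+\frac1{2\chi}\Bigl(v_\mp^i-\frac{|v_\mp|^2}{4}v_\pm^i\Bigr)\ell_\mp.
\end{equation}
For each sign these form an orthonormal basis of that plane. We regard $\kappa=L'/(bL'')\ge1$ as a function of $\beta$, so that $d\log b=\kappa\,d\beta$. We write $\kappa=\kappa_0+\kappa_1\beta+O(\beta^2)$. Then $\kappa_0=c^{-2}$ and $\kappa_1=\kappa_0\bigl(1-\kappa_0-\kappa_0L'''(1)/L''(1)\bigr)$. Hence (\ref{Null}) is equivalent to
\begin{equation}\label{Null2}
\kappa_1=2\kappa_0(\kappa_0-1).
\end{equation}

\begin{lemma}\label{Form}
{\rm(i)} The form {\rm(\ref{Chart})} solves {\rm(\ref{FFE})} if and only if, for both signs,
\begin{align}
\chi^{-1}\ell_\pm v_\pm^i+m_i^\pm\beta&=0\quad(i=1,2),\label{Ea}\\
\kappa\,\ell_\mp\beta+m_1^\pm v_\pm^1+m_2^\pm v_\pm^2&=0.\label{Eb}
\end{align}
{\rm(ii)} Let $\sigma_\pm$ be positive smooth functions. Consider the reduced system formed by {\rm(\ref{Ea})} and the sum of the equations {\rm(\ref{Eb})} with weights $\sigma_\pm$. It is symmetric hyperbolic with respect to every spacelike hypersurface. If the pullback of $dF$ to such a hypersurface vanishes, a solution of the reduced system solves {\rm(\ref{FFE})} in the domain of dependence.
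\end{lemma}

\begin{proof}
Write $F=b\,m_1\wedge m_2$ with an orthonormal basis $m_1,m_2$ of the range of $\Pi$. Let $\pa_Y$ denote componentwise differentiation along $Y$. The formula for the exterior derivative gives
\begin{equation}\label{dF}
\begin{split}
dF(\ell_+,\ell_-,\cdot)&=-F([\ell_+,\ell_-],\cdot),\\
dF(\ell_\mp,m_1,m_2)&=\ell_\mp b+b\sum_i m_i\cdot\pa_{m_i}\ell_\mp.
\end{split}
\end{equation}
The third equation of (\ref{FFE}) says that $\pa_\sigma\bigl(L'(m_1^\sigma m_2-m_2^\sigma m_1)\bigr)$ is orthogonal to $m_1$ and $m_2$. Computing divergences in the frame $\ell_\pm,m_1,m_2$, we find that this means
$$
m_i\beta+\frac1{2\chi}\,m_i\cdot(\pa_{\ell_+}\ell_-+\pa_{\ell_-}\ell_+)=0\quad(i=1,2).
$$
Now $\Pi\pa_Y\ell_\mp=\sum_i(Yv_\pm^i)m_i^\pm$. Hence the last equation together with $\Pi[\ell_+,\ell_-]=0$ is equivalent to (\ref{Ea}), and the second line of (\ref{dF}) is $b$ times the left side of (\ref{Eb}). This proves (i).

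The reduced system is symmetric once (\ref{Ea}) is multiplied by $\sigma_\pm$. A timelike covector $k$ satisfies $\sum_ik(m_i^\pm)^2<\chi^{-1}k(\ell_+)k(\ell_-)$. Since $\kappa\ge1$, the symbol at $k$ is definite. Finally, by (\ref{dF}), the reduced system implies that the contraction of $dF$ with the timelike field $Y=\sigma_+\ell_-+\sigma_-\ell_+$ is zero. Thus $dF$ vanishes at the points of the hypersurface, and by Cartan's formula it is invariant under the flow of $Y$. Hence $dF=0$, which gives both equations (\ref{Eb}).
\end{proof}

When $v_\mp=0$ and $\beta=0$, the equations reduce to $n_\pm v_\pm=0$ and $\dv v_\pm=0$. Hence $F^*$ is a solution.

We shall use the standard local theory of quasilinear symmetric hyperbolic systems (Kato \cite{Kat}), applied to the difference from $F^*$. Smooth compactly supported data give a unique smooth solution. It can be continued while its values stay in a compact subset of the chart and its first derivatives stay bounded. On a compact interval of existence, nearby data in $H^{10}$ also give solutions, and these depend continuously on the data in $H^{10}$. By Lemma~\ref{Form} the propagation speed is at most $1$. In particular, the property $F=F^*$ outside $\K$ persists.

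If $(n_\pm,v_\pm)$ is replaced by $(D_\pm,\wb_\pm)$ in the definitions, then $\ell_\pm$ becomes $\bar\ell_\pm=e^{\pm\eta}\ell_\pm$, while $\chi$, $m_i^\pm$, and $F$ do not change. Thus (\ref{Ea}) and (\ref{Eb}) become
$$
\chi^{-1}\bigl(\bar\ell_\pm\pm(\bar\ell_\pm\eta)\bigr)\wb^i_\pm+m_i^\pm\beta=0,\qquad
\kappa\bar\ell_\mp\beta+\sum_i\bigl(m_i^\pm\pm(m_i^\pm\eta)\bigr)\wb_\pm^i=0.
$$
Put $\pa_0=\pa_\tau$, $\pa_3=\tau^{-1}\pa_\eta$, and $\overline V=(\wb_++\wb_-)/2$. Expanding with the help of (\ref{Frame}), we get
\begin{align}
(D_\pm+\tau^{-1})\wb_\pm+\nabla\beta+\wb_\mp\cdot\nabla\wb_\pm+\overline V\pa_\tau\beta&=\cdots,\label{Ma}\\
\kappa_0D_\mp\beta+\dv\wb_\pm+\kappa_1\beta\pa_\tau\beta+\kappa_0\wb_\pm\cdot\nabla\beta+\overline V\cdot\pa_\tau\wb_\pm&=\cdots.\label{Mb}
\end{align}
The dots stand for sums of terms
\begin{equation}\label{Rem}
f_2(\Wb)\pa_a\Wb\quad(0\le a\le2),\qquad f_1(\Wb)\pa_3\Wb,\qquad \tau^{-1}f_2(\Wb),
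\end{equation}
where $f_k$ is smooth and vanishes to order $k$ at the origin.

The equations (\ref{Ma}) and the sum of the equations (\ref{Mb}) form the reduced system with $\sigma_\pm=e^{\mp\eta}$. Its principal part is $\sum_{a=0}^3A^a(\Wb)\pa_a$ with symmetric matrices $A^a$. For $U=(U_+,U_-,\phi)$, $U'=(U'_+,U'_-,\phi')$, and $V'=(U'_++U'_-)/2$, the displayed linear and quadratic terms are given by
\begin{align*}
\mathcal LU&=\bigl((D_\pm+\tau^{-1})U_\pm+\nabla\phi,\ \ 2\kappa_0\pa_\tau\phi+\dv(U_++U_-)\bigr),\\
Q(U',\pa U)&=\bigl(U'_\mp\cdot\nabla U_\pm+V'\pa_\tau\phi,\ \ 2\kappa_1\phi'\pa_\tau\phi+2\kappa_0V'\cdot\nabla\phi+V'\cdot\pa_\tau(U_++U_-)\bigr).
\end{align*}
We write $Q(U',\pa U)=\sum_{a=0}^2Q^a(U')\pa_aU$. Then $Q^a$ is the linear part of $A^a$.

We now set up a continuity argument. Suppose that the solution exists for $\tau_1\le\tau<\tau_2$ and satisfies
\begin{equation}\label{Boot}
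\M(\tau)\le\tau^{\delta/2}.
\end{equation}
We will deduce $\M(\tau)\le C_M$, with $C_M$ independent of $\tau_1$ and $\tau_2$, provided that $T_M$ is large. Only values of $(\tau,\eta)$ with $u_+,u_-\ge1$ need to be considered. Put $\lambda=\tau^{-1+4\delta}$. By (\ref{Boot}) and the Sobolev inequality in $\eta$,
\begin{equation}\label{Boot2}
|W|_4\le\lambda,\qquad\bigl\||W|_7\bigr\|\le C\tau^{-1/2+\delta},\qquad J_\pm\le\tau^\delta u_\pm^{-\gamma}.
\end{equation}
Since $w_\pm^*=\tau^{-1}u_\pm v^*_\pm(u_\pm,x)$, the assumptions on $\psi_\pm$ give
\begin{equation}\label{Back}
|\nabla^k\Gamma^\alpha w^*_\pm|\le C\tau^{-1}u_\pm^{-\gamma}\jb{x}^{-k}\quad(k\le3,\ |\alpha|\le9),\qquad|\pa_\tau W^*|\le C\tau^{-2}.
\end{equation}
Note also that $|\pa_af|\le C|f|_1$ in $\K$, because $\pa_\tau=\tau^{-1}(S-r\pa_r)$.

Subtracting the equation for $W^*$, we obtain
\begin{equation}\label{Diff}
\mathcal LW+Q(\Wb,\pa W)+Q(W,\pa W^*)=\mathcal R,
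\end{equation}
where $\mathcal R$ is the difference of the values of the terms (\ref{Rem}) at $\Wb$ and $W^*$. Let $\hat\Gamma$ be $\Gamma$ with $S$ replaced by $S+1$. Homogeneity and rotation invariance give
$$
\hat\Gamma\mathcal L=\mathcal L\Gamma,\qquad\hat\Gamma Q(U',\pa U)=Q(\Gamma U',\pa U)+Q(U',\pa\Gamma U).
$$
From now on, $U=(U_+,U_-,\phi)$ stands for $\Gamma^\alpha W$. It satisfies
\begin{equation}\label{Comm}
\mathcal LU+\sum\bigl\{Q(\Gamma^{\alpha'}\Wb,\pa\Gamma^{\alpha''}W)+Q(\Gamma^{\alpha'}W,\pa\Gamma^{\alpha''}W^*)\bigr\}=\hat\Gamma^\alpha\mathcal R,
\end{equation}
where the sum comes from the Leibniz rule and $|\alpha'|+|\alpha''|=|\alpha|$. In a product carrying at most nine derivatives, at most one factor carries more than four. Hence (\ref{Boot2}) and (\ref{Back}) give
\begin{equation}\label{RemEs}
|\hat\Gamma^\alpha\mathcal R|\le C\lambda^2|W|_{|\alpha|+1}\quad(|\alpha|\le7).
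\end{equation}
For $|\alpha|\le8$, keeping all top order terms on the left, we similarly get
\begin{equation}\label{Top}
\sum_{a=0}^3A^a(\Wb)\pa_aU+\tau^{-1}(U_+,U_-,0)+{\sum}'=O(\lambda^2|W|_8),
\end{equation}
where $\sum'$ is the sum in (\ref{Comm}) without the term $Q(\Wb,\pa U)$.

Our first task is to derive pointwise estimates. Put
$$
q=r-c\tau,\qquad\Sigma=\{|q|\le\tau^{1/2}\},\qquad\D=\{r\le c\tau/2\},\qquad p=4/\gamma.
$$
The deviation from an outgoing fast wave is measured by
$$
G_\pm^\alpha=\Gamma^\alpha w_\pm-c^{-1}\omega\,\Gamma^\alpha\beta,\qquad|G|_s=\sum_\pm\sum_{|\alpha|\le s}|G^\alpha_\pm|.
$$
These quantities play the role of the tangential derivative in \cite{KK}. We also put $Y_\pm=\tau^{-1}(J_\pm+u_\pm^{-\gamma})$. Since $u_+u_-=\tau^2$ and $u_\pm\ge1$,
\begin{equation}\label{Ylow}
Y_\pm\ge\tau^{-11/10},\qquad Y_+Y_-\ge\tau^{-21/10}.
\end{equation}
Fix a smooth function $0\le\zeta_0\le1$ which equals $1$ on $[0,1/2]$ and $0$ on $[3/4,\infty)$. Let $\zeta=\zeta_0(r/(c\tau))$.

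\begin{lemma}\label{Point}
For $r\ge c\tau/4$ we have
\begin{equation}\label{P1}
\jb{q}^{1/2}|W|_4+\tau^{1/2}|G|_4\le C\tau^{-1+3\delta}.
\end{equation}
For $|\alpha|\le5$ we have
\begin{align}
\|\dv(\zeta U_\pm)\|_*+\|1_{\{r\ge c\tau/4\}}\curl U_\pm\|_*&\le C\tau^{-7/5},\label{P2}\\
\|\nabla(\zeta U_\pm)\|_*+\|\zeta U_\pm\|_{L^p(\R^2)}&\le CY_\pm.\label{P3}
\end{align}
Moreover,
\begin{align}
&|w_\pm|_4\le CY_\pm,\quad|\beta|_4\le C\tau^{-9/8}&&\mbox{outside $\Sigma$},\label{P4}\\
&|\pa_\tau\Gamma^\alpha\beta|\le C\lambda|W|_{|\alpha|+1}&&\mbox{in $\D$, for $|\alpha|\le6$}.\label{P5}
\end{align}
\end{lemma}

\begin{proof}
We use $S$ in the manner of Klainerman and Sideris \cite{KS} and Sideris and Thomases \cite{ST}. Let $|\alpha|\le6$ and $\Theta=\tau^{4\delta}|W|_{|\alpha|+1}$, so that $\|\Theta\|\le C\tau^{-1/2+5\delta}$. Treating each of the equations (\ref{Ma}) and (\ref{Mb}) as above, we get
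\begin{equation}\label{Ac}
|\pa_\tau U_\pm+\nabla\phi|+|\pa_\tau\phi+c^2\dv U_\pm|\le C\tau^{-1}\Theta.
\end{equation}
We substitute $\tau\pa_\tau=S-r\pa_r$ and use the identity
\begin{equation}\label{Polar}
r\pa_rU_\pm=x\dv U_\pm+x^\perp\curl U_\pm+O(|x^\perp\cdot\nabla U_\pm|).
\end{equation}
The result is
\begin{equation}\label{KSid}
|\tau\pa_r\phi-r\dv U_\pm|+|c^2\tau\dv U_\pm-r\pa_r\phi|+|\tau r^{-1}\Omega\phi-r\curl U_\pm|\le C\Theta.
\end{equation}
Combining the first two expressions, we obtain
\begin{equation}\label{KS2}
\tau|\pa_r\phi-c\dv U_\pm|+\jb{q}\bigl(|\pa_r\phi|+|\dv U_\pm|\bigr)\le C\Theta.
\end{equation}
Together with (\ref{Ac}), this proves (\ref{P5}).

For $r\ge c\tau/4$, (\ref{Polar})--(\ref{KS2}) give
\begin{equation}\label{KS3}
\tau|\curl U_\pm|+\tau|\pa_rG^\alpha_\pm|+\jb{q}|\pa_rU|\le C\Theta.
\end{equation}
Integrating in $r$ from infinity, we find in this region
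$$
r\int_{S^1}\bigl(\jb{q}|U|^2+\tau|G_\pm^\alpha|^2\bigr)(r\omega)\,d\omega\le C\|U\|\,\|\Theta\|\le C\tau^{-1+6\delta}.
$$
Since $\Omega\omega=0$, the vector $\Omega G_\pm^\alpha$ is again of the form $G_\pm^{\alpha'}$. Thus (\ref{P1}) follows from the Sobolev inequality on $S^1$.

On the support of $\zeta$ we have $|q|\ge c\tau/4$. We also have $-3/2+5\delta+\gamma<-7/5$ and
\begin{equation}\label{Cut}
\bigl\||\nabla\zeta||W|_5\bigr\|_*+\bigl\||\nabla\zeta||W|_4\bigr\|_{L^p}\le C\tau^{-7/5}.
\end{equation}
Hence (\ref{P2}) follows from (\ref{KS2}) and (\ref{KS3}).

Every $y\in C_0^\infty(\R^2;\R^2)$ satisfies
\begin{equation}\label{Ell}
\|y\|_{L^p}\le C\|\nabla y\|_*\le C\bigl(\|\dv y\|_*+\|\curl y\|_*\bigr).
\end{equation}
The first inequality follows from the Sobolev and H\"older inequalities, as $\jb{x}^{-\gamma}\in L^p$. The second holds because the Riesz transforms are bounded on $L^2$ with the $A_2$ weight $\jb{x}^{2\gamma}$ (see \cite[Chapter V]{Ste}). This gives (\ref{P3}). The embedding $W^{1,p}\subset L^\infty$ and (\ref{Cut}) then give $|w_\pm|_4\le CY_\pm$ in $\D$.

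To estimate $\beta$, we multiply the third expression in (\ref{KSid}) by $r^{-1}\Omega\phi$ and obtain
$$
|r^{-1}\Omega\phi|^2\le C\tau^{-1}|\Omega\phi||\curl U_+|+C\tau^{-2}\Theta^2.
$$
By (\ref{Boot2}) and (\ref{KS2}), it follows that $\|\nabla(\zeta\phi)\|_*\le C\tau^{-5/4+\delta+\gamma}\le C\tau^{-9/8}$ for $|\alpha|\le5$. As before, this implies $|\beta|_4\le C\tau^{-9/8}$ in $\D$. Outside $\D\cup\Sigma$, (\ref{P1}) gives $|W|_4\le C\tau^{-9/8}$. In view of (\ref{Ylow}), this completes the proof of (\ref{P4}).
\end{proof}

Next we estimate the Alfv\'en waves, with no loss in the rate of decay.

\begin{lemma}\label{Curl}
There is $M_1\ge1$, depending only on $M$, $L$, and $\psi_\pm$, such that $Y_\pm\le M_1\tau^{-1}u_\pm^{-\gamma}$.
\end{lemma}

\begin{proof}
Let $|\alpha|\le5$ and $j=\curl U_\pm$. We claim that
\begin{equation}\label{Tr}
\bigl\|1_\D\,(D_\pm+\tau^{-1}+\wb_\mp\cdot\nabla)j\bigr\|_*\le CY_+Y_-.
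\end{equation}
Take the curl of the corresponding row of (\ref{Comm}), so that $\nabla\phi$ drops out. By (\ref{RemEs}) and (\ref{P5}), the remainder and the terms coming from $\overline V\pa_\tau\beta$ are $O(\lambda^2|W|_7)$ in $\D$. Their norm is at most $C\tau^{-12/5}\le CY_+Y_-$.

The other terms are products of the types
$$
(\nabla\Gamma^{\alpha'}y_\mp)(\nabla\Gamma^{\alpha''}y_\pm),\qquad(\Gamma^{\alpha'}y_\mp)(\nabla^2\Gamma^{\alpha''}y_\pm),\qquad|\alpha'|+|\alpha''|\le5.
$$
Here each $y$ is $w$ or $w^*$, and at most one factor is starred. In the second type, $|\alpha''|\le4$ if $y_\pm=w_\pm$.

In the first type, we estimate the starred factor, or else the factor of lower order, in $L^\infty$ by (\ref{Back}) or (\ref{P4}). The other factor is estimated by (\ref{P3}). In the second type, if $y_\pm=w_\pm$ and the first factor is starred or has $|\alpha'|\le4$, we put the first factor in $L^\infty$ and again use (\ref{P3}).

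In the remaining cases the first factor is unstarred, and hence bounded by $CY_\mp$ in $L^p(\D)$. The second factor is $\nabla^2w_\pm$ or $\nabla^2\Gamma^{\alpha''}w^*_\pm$. After multiplication by $\jb{x}^\gamma$, it is bounded by $CY_\pm$ in $H^1(\D)$, and hence in $L^{2p/(p-2)}(\D)$. This proves (\ref{Tr}).

Put $h^\alpha_\pm=\tau\zeta_0(2r/(c\tau))\jb{x}^\gamma j$, which is supported in $\D$. Derivatives of the cutoff are $O(\tau^{-1})$ and are supported where (\ref{P2}) applies. Since $|\wb_\mp|_1\le CY_\mp$ in $\D$, (\ref{Tr}) gives
\begin{equation}\label{Tr2}
\|(D_\pm+\wb_\mp\cdot\nabla)h^\alpha_\pm\|\le C\tau Y_+Y_-.
\end{equation}
Let $K_\pm=\bigl(u_\pm^{-2\gamma}+\sum_{|\alpha|\le5}\|h^\alpha_\pm\|^2\bigr)^{1/2}$. By (\ref{P2}) and (\ref{Ylow}), $K_\pm$ is comparable to $\tau Y_\pm$. Pairing with $h^\alpha_\pm$ in (\ref{Tr2}) and integrating by parts in $x$, we arrive at
\begin{equation}\label{OneD}
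|D_\pm K_\pm|\le C\tau^{-1}K_+K_-.
\end{equation}

On a line $u_\pm=\mathrm{const}\ge1$ we have $D_\pm=d/d\tau$ and $u_\mp=\tau^2/u_\pm$. We integrate from $\tau_*=\max\{\tau_1,u_\pm^{1/2}\}$. At this time $K_\pm\le(M+1)u_\pm^{-\gamma}$, because $W$ vanishes where $u_\mp\le1$. By (\ref{Boot2}) we have $K_+K_-\le C\tau^{2\delta-2\gamma}\le C\tau^{-\gamma}$. Hence (\ref{OneD}) first gives
$$
K_\pm\le(M+1)u_\pm^{-\gamma}+C\tau_*^{-\gamma}\le(M+C)u_\pm^{-\gamma/2}.
$$
This bound for the opposite sign shows that $\int_{\tau_*}^{\tau_2}\tau^{-1}K_\mp\,d\tau\le(M+C)/\gamma$ along our line. The Gronwall lemma applied to (\ref{OneD}) now gives $K_\pm\le e^{C(M+C)}(M+1)u_\pm^{-\gamma}$.
\end{proof}

We turn to the energy. The term $\tau^{-1}$ in $\mathcal L$ damps $U_\pm$ but not $\phi$, so the usual energy does not give the rate $\tau^{-1/2}$. As for damped wave equations, we add a cross term. To avoid a loss of derivatives, we build it from exact conservation laws.

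\begin{lemma}\label{Cross}
For each $|\alpha|\le8$ there are smooth functions $I_\pm(\tau,\eta)$ such that, with $Z=\||W|_8\|^2$,
\begin{gather}
-\frac\tau2\|U_\pm\|^2-C\lambda\tau Z\le I_\pm\le C\tau Z,\label{I1}\\
D_+I_++D_-I_-\le\|U_+\|^2+\|U_-\|^2-2\kappa_0\|\phi\|^2+C\lambda Z.\label{I2}
\end{gather}
\end{lemma}

\begin{proof}
Evaluating $dF=0$ on $(D_\mp,\pa_1,\pa_2)$ gives
$$
D_\mp F(\pa_1,\pa_2)+\dv\bigl(-F(D_\mp,\pa_2),F(D_\mp,\pa_1)\bigr)=0.
$$
Here $F(\pa_1,\pa_2)=1+\kappa_0\beta+f_2(\Wb)$. The vector under the divergence is $\wb_\pm+f_2(\Wb)$, because $F(\bar\ell_\mp,\cdot)=0$.

Next, (\ref{FFE}) implies that the stress tensor $b^{-1}L'F^{\mu\sigma}F_{\nu\sigma}-L\delta^\mu_\nu=bL'\Pi^\mu_\nu-L\delta^\mu_\nu$ is divergence free. Applying it to $\pa_i$, we obtain the divergence free vector field
$$
(bL'-L)\pa_i+\frac{bL'}{2\chi}\bigl(\wb_+^i\bar\ell_++\wb_-^i\bar\ell_-\bigr).
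$$
Note that $d(bL'-L)=bL'd\beta$, and that the space-time divergence of $fD_\pm$ is $(D_\pm+\tau^{-1})f$. We multiply this conservation law by $2/L'(1)$.

In both laws we subtract the same law for $F^*$ and apply $\hat\Gamma^\alpha$. We obtain a scalar $\mathsf b$, vectors $\mathsf w_\pm$ and $\mathsf p_\pm$, and a matrix $\mathsf T$, all supported in $\K$, such that
\begin{gather}
D_\mp\mathsf b+\dv\mathsf w_\pm=0,\qquad\sum_\pm(D_\pm+\tau^{-1})\mathsf p_\pm+\dv\mathsf T=0,\label{Cons}\\
|\mathsf b-\kappa_0\phi|+|\mathsf w_\pm-U_\pm|+|\mathsf p_\pm-U_\pm|+|\mathsf T-2\phi\,\mathrm{Id}|\le C\lambda|W|_8.\label{Cons2}
\end{gather}
The integral $\int\mathsf b\,dx$ is annihilated by $D_+$ and $D_-$ and vanishes for large $|\eta|$, so it is zero. Since $\mathsf b$ is supported in $r\le\tau$, its Fourier transform satisfies $|\hat{\mathsf b}(k)|\le C|k|\tau^2\|\mathsf b\|$. Using this for $|k|\le\tau^{-1}$, we see that $\xi=-\nabla\Delta^{-1}\mathsf b$ satisfies
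$$
\tau^{-1}\|\xi\|+\|\nabla\xi\|\le C\|\mathsf b\|.
$$
Moreover $D_\pm\xi=\mathbb P\mathsf w_\mp$, where $\mathbb P=\nabla\Delta^{-1}\dv$ is an orthogonal projection in $L^2$. We define
$$
I_\pm=\int\Bigl(\xi\cdot\mathsf p_\pm+\frac{|\xi|^2}{2\tau}\Bigr)dx.
$$
Completing the square gives (\ref{I1}). By (\ref{Cons}) and $\mathbb P\xi=\xi$,
$$
\sum_\pm D_\pm I_\pm=\int\Bigl(\sum_\pm\mathbb P\mathsf w_\mp\cdot\mathsf p_\pm+\nabla\xi:\mathsf T+\frac{\xi}{\tau}\cdot\sum_\pm(\mathsf w_\pm-\mathsf p_\pm)-\frac{|\xi|^2}{\tau^2}\Bigr)dx.
$$
By (\ref{Cons2}) and $\dv\xi=-\mathsf b$, this is at most $2\int\mathbb PU_+\cdot U_-\,dx-2\kappa_0\|\phi\|^2+C\lambda Z$. Hence (\ref{I2}) holds.
\end{proof}

\begin{lemma}\label{Energy}
If $T_M$ is large, then $\int\||W|_8\|^2d\eta\le M_2\tau^{-1+\delta}$, where $M_2$ depends only on $M$, $L$, and $\psi_\pm$.
\end{lemma}

\begin{proof}
We use two ghost weights in the sense of Alinhac \cite{Ali}: a weak one for the fast waves and a strong one for the Alfv\'en waves. Let $\delta_0=\delta/21$ and $g=1+\delta_0(\arctan q+\pi/2)$. For $|\alpha|\le8$, put
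$$
H_\pm=\frac\tau2\int g\,U\cdot\bigl(A^0(\Wb)\pm A^3(\Wb)\bigr)U\,dx.
$$
From the form of $\mathcal L$ we have
$$
\tfrac12U\cdot(A^0(0)\pm A^3(0))U=|U_\pm|^2+\kappa_0\phi^2,\qquad
\sum_{a=0}^2(\pa_aq)\,U\cdot A^a(0)U=-c\sum_\pm|G_\pm^\alpha|^2.
$$
We multiply (\ref{Top}) by $2\tau gU$ and integrate in $x$. This yields
\begin{equation}\label{En1}
\begin{split}
\sum_\pm D_\pm H_\pm\le{}&\int g\bigl(2\kappa_0\phi^2-|U_+|^2-|U_-|^2\bigr)dx-c\delta_0\tau\sum_\pm\|\jb{q}^{-1}G_\pm^\alpha\|^2\\
&+C\tau\int\bigl(\mathcal T+\lambda^2|W|_8^2\bigr)dx,
\end{split}
\end{equation}
where
$$
\mathcal T=\Bigl|U\cdot{\sum}'\Bigr|+\Bigl|\sum_{a=0}^2U\cdot Q^a(\pa_a\Wb)U\Bigr|+\Bigl|\sum_{a=0}^2(\pa_aq)\,U\cdot Q^a(\Wb)U\Bigr|.
$$
We claim that
\begin{equation}\label{Tri}
\begin{split}
\mathcal T\le{}&CM_1\tau^{-1}\sum_\pm u_\pm^{-\gamma}\bigl(|w_\mp|_8+|\beta|_8\bigr)|W|_8\\
&+C\tau^{-9/8}|W|_8^2+C\tau^{-2/3}\jb{q}^{-1}|G|_8|W|_8.
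\end{split}
\end{equation}

Insert $\Wb=W^*+W$. Each resulting term is trilinear, and its unstarred factors have order at most eight. One of its factors is starred or has order at most four. The formula for $Q$ shows that {\it no monomial has three factors of type $+$ or three factors of type $-$}. So a factor of type $\pm$ is always accompanied by a factor of type $\mp$ or $\beta$. Terms with a starred factor therefore satisfy (\ref{Tri}) everywhere, by (\ref{Back}). The other terms satisfy it outside $\Sigma$, by (\ref{P4}) and Lemma~\ref{Curl}.

It remains to treat the unstarred terms in $\Sigma$. Put $\rho=(\omega/c,\omega/c,1)$. We have $\pa_\tau+c\pa_r=\tau^{-1}(S-q\pa_r)$ and $\nabla-\omega\pa_r=r^{-1}\omega^\perp(x^\perp\cdot\nabla)$. Hence in $\Sigma$, for $0\le a\le2$ and $s=|\alpha'|$,
\begin{equation}\label{Out}
\begin{split}
\Gamma^{\alpha'}W&=\rho\,\Gamma^{\alpha'}\beta+O(|G|_s),\\
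\pa_a\Gamma^{\alpha'}W&=(\pa_aq)\,\rho\,\pa_r\Gamma^{\alpha'}\beta+O\bigl(|G|_{s+1}+\tau^{-1/2}|W|_{s+1}\bigr).
\end{split}
\end{equation}
In each term, the product of the three leading parts is a multiple of
\begin{equation}\label{NullForm}
\sum_{a=0}^2(\pa_aq)\,\rho\cdot Q^a(\rho)\rho=2c\bigl(2\kappa_0(\kappa_0-1)-\kappa_1\bigr),
\end{equation}
which vanishes by (\ref{Null2}). The rest is at most
$$
C\bigl(|G|_4+\tau^{-1/2}|W|_4\bigr)|W|_8^2+C|W|_4|G|_8|W|_8.
$$
Now (\ref{P1}) and $|q|\le\tau^{1/2}$ give (\ref{Tri}).

Define
$$
\mathcal E_\pm=\sum_{|\alpha|\le8}(H_\pm+I_\pm),\qquad X_\pm=\tau\sum_{|\alpha|\le8}\bigl(\|U_\pm\|^2+\kappa_0\|\phi\|^2\bigr),\qquad X=X_++X_-.
$$
By (\ref{I1}),
\begin{equation}\label{Pos}
\tfrac12X_\pm-C\lambda X\le\mathcal E_\pm\le CX.
\end{equation}
We add (\ref{I2}) to (\ref{En1}) and sum over $\alpha$. Since $1\le g\le1+\pi\delta_0$, the leading terms cancel up to an error of at most $\pi\delta_0\tau^{-1}X$. The last term of (\ref{Tri}) is absorbed by the negative term of (\ref{En1}), at the cost of $C\tau^{-4/3}X$. Applying Young's inequality to the first term of (\ref{Tri}), we obtain, for large $T_M$,
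$$
\sum_\pm D_\pm\mathcal E_\pm\le\tau^{-1}\Bigl(6\delta_0X+C_1M_1^2\sum_\pm u_\pm^{-2\gamma}X_\mp\Bigr),
$$
with $C_1$ independent of $M$.

Let $N=C_1M_1^2/(2\gamma)$ and $\mu=\exp\bigl(N(u_+^{-2\gamma}+u_-^{-2\gamma})\bigr)$. Then $1\le\mu\le e^{2N}$ and $D_\mp\mu=-4\gamma N\tau^{-1}u_\pm^{-2\gamma}\mu$. By (\ref{Pos}),
$$
\sum_\pm D_\pm(\mu\mathcal E_\pm)\le\tau^{-1}(6\delta_0+CN\lambda)\mu X\le\delta\tau^{-1}\mu(\mathcal E_++\mathcal E_-),
$$
once $T_M$ is so large that $CN\lambda\le\delta_0$ and $\mathcal E_++\mathcal E_-\ge X/3$. The integral of the left side in $\eta$ is $\frac{d}{d\tau}\int\mu(\mathcal E_++\mathcal E_-)\,d\eta$. Therefore
$$
\int X(\tau,\eta)\,d\eta\le Ce^{2N}(\tau/\tau_1)^\delta\int X(\tau_1,\eta)\,d\eta\le Ce^{2N}M^2\tau^\delta,
$$
which is the assertion.
\end{proof}

Lemmas~\ref{Point}, \ref{Curl}, and~\ref{Energy} show that (\ref{Boot}) implies $\M(\tau)\le C_M$, with $C_M\ge M$ independent of $\tau_1$ and $\tau_2$. We enlarge $T_M$ so that $T_M^{\delta/2}\ge2C_M$. By continuity, (\ref{Boot}) and the bound $\M\le C_M$ then hold as long as the solution exists. In particular $|\Wb|_1$ stays small, so the solution exists for all $\tau\ge\tau_1$. This proves Theorem~\ref{Decay}.\qed

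\section{Proof of Theorem \ref{Main}}\label{sec4}
We first determine the asymptotic behavior of the solutions in Theorem~\ref{Decay}, which we extend by $F^*$ outside $\K$. In this section $C$ may also depend on $M$ and $\tau_1$.

\begin{lemma}\label{Asym}
In the situation of Theorem~{\rm\ref{Decay}} we have $|\Wb|\le C\tau^{-1}$. Moreover, there are bounded continuous vector fields $a_\pm(u,x)$ with $\dv a_\pm=0$ such that
\begin{equation}\label{Conv}
\sum_\pm|v_\pm-v^*_\pm-a_\pm(u_\pm,x)|+|\beta|+|v_+||v_-|\le Ct^{-\gamma}\quad\mbox{for $t\ge\tau_1^2$}.
\end{equation}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{Sharp}
|W|\le C\tau^{-1}e^{-|\eta|/8}\quad\mbox{outside $\D$}.
\end{equation}
Since $e^{|\eta|}\le\tau$ in $\K$, this follows from (\ref{P1}) outside $\Sigma$. In $\Sigma$ we integrate along characteristics, as in \cite{Joh,KK}.

Put $V=(w_++w_-)/2$ and $\Phi=(\tau r)^{1/2}(\beta+c\,\omega\cdot V)$. The quantities $w_+-w_-$, $\omega^\perp\cdot V$, and $\beta-c\,\omega\cdot V$ are $O(|G|_1)$, and so are their derivatives by $\pa_\eta$ and $\Omega$. Writing the divergence in polar coordinates, we thus find
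$$
\rho\cdot\mathcal LW=2\kappa_0(\tau r)^{-1/2}(\pa_\tau+c\pa_r)\Phi+O(\tau^{-1}|G|_1).
$$
Let $\nu=\frac14c^2\sum_a(\pa_aq)\,\rho\cdot Q^a(\Wb)\rho$. By (\ref{Out}) and (\ref{P1}),
$$
\rho\cdot Q(\Wb,\pa W)=2\kappa_0(\tau r)^{-1/2}\nu\,\pa_r\Phi+O(\tau^{-5/2+8\delta}).
$$
The other terms of (\ref{Diff}) are $O(\lambda^3)$ in $\Sigma$, by (\ref{Back}) and (\ref{RemEs}). Hence
$$
|(\pa_\tau+(c+\nu)\pa_r)\Phi|\le C\tau^{-7/5}\quad\mbox{in $\Sigma$}.
$$

We follow an integral curve of this field backward, with $\eta$ and $\omega$ fixed. We stop at the first time $\tau'$ at which it meets $\pa\Sigma$, $\{\tau=\tau_1\}$, or $\{\tau=e^{|\eta|}\}$. In the first two cases (\ref{P1}) gives $|\Phi|\le C(\tau')^{-1/8}$ there, since $C$ may depend on $\tau_1$. In the third case $\Phi=0$. As $\tau'\ge e^{|\eta|}$, we get $|\Phi|\le Ce^{-|\eta|/8}$ in $\Sigma$. Since $\tau|W|\le C|\Phi|+C\tau|G|_0$, (\ref{Sharp}) follows. Together with (\ref{P4}) and Lemma~\ref{Curl}, it gives $|\Wb|\le C\tau^{-1}$.

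Next let $U=W$, $\pa_1W$, or $\pa_2W$. For these, $\|\wb_\mp\cdot\nabla h^\alpha_\pm\|\le C\tau Y_+Y_-$. Hence (\ref{Tr2}) and Lemma~\ref{Curl} give $\|D_\pm h^\alpha_\pm\|\le C\tau^{-1-2\gamma}$. Fix $u_\pm=u\ge1$, and let $y$ be the difference of the values of $\tau\zeta U_\pm$ at two times $\tau''\ge\tau\ge\tau_*$. By (\ref{P2}) and (\ref{Cut}),
$$
\|\dv y\|_*+\|\curl y\|_*\le C\tau^{-2\gamma}.
$$
It follows from (\ref{Ell}) and (\ref{Cut}) that $\tau\zeta w_\pm$ converges in $W^{1,p}(\R^2)$ at the rate $\tau^{-2\gamma}$, uniformly in $u$. We call the limit $u\,a_\pm(u,x)$. It is bounded and continuous, it is divergence free by (\ref{P2}), and it vanishes for $u=1$. We put $a_\pm=0$ for $u\le1$.

Recall that $v_\pm-v_\pm^*=e^{\pm\eta}w_\pm=\tau w_\pm/u_\pm$ and $|v_+||v_-|=|\wb_+||\wb_-|$. Suppose first that $u_+,u_-\ge1$, so that $\tau^2\ge t\ge\tau_1^2$. By (\ref{Sharp}) we have $e^{|\eta|}(1-\zeta)|W|\le C\tau^{-1/8}$. Hence the left side of (\ref{Conv}) is at most $C\tau^{-2\gamma}\le Ct^{-\gamma}$. If instead one of $u_\pm$ is less than $1$, then $F=F^*$ and the other exceeds $t$. In this case the left side is at most $C/t$.
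\end{proof}

We now prove a statement more general than Theorem~\ref{Main}.

\begin{theorem}\label{Stab}
Let $L$, $F^*$, and $t_0$ be as in Theorem~{\rm\ref{Decay}}. Let $\tilde F$ be a smooth solution on $t\ge t_0$, with values in the chart {\rm(\ref{Chart})}, such that $\tilde F=F^*$ outside $\K$ and $\liminf_{\tau\to\infty}\M(\tau)<\infty$. For any $\ve>0$ there exist $\ve_0,C>0$ with the following property. Admissible data at $t=t_0$ which equal $F^*$ outside $\K$ and are within $\ve_0$ of $\tilde F(t_0)$ in $H^{10}$ give a unique smooth solution $F$ on $t\ge t_0$. It satisfies $|F-\tilde F|\le\ve$, as well as {\rm(\ref{As1})} and {\rm(\ref{As2})}.
\end{theorem}

\begin{proof}
Choose $M$, and then $\tau_1\ge T_M$, such that $\M(\tau_1)\le M-1$ for $\tilde F$. Let $T>\tau_1^2$. We apply the local theory to the reduced system with $\sigma_\pm=1$. If $\ve_0$ is small, $F$ exists on $[t_0,T]$ and is as close to $\tilde F$ in $C([t_0,T];H^{10})$ as we wish. By the Sobolev inequality and the equations, it is then also close in $C^8$.

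The set $\K\cap\{\tau\le\tau_1\}$ lies in $t\le\tau_1^2$. Hence $F$, extended by $F^*$ outside $\K$, is defined near $\{\tau=\tau_1\}$ and satisfies $\M(\tau_1)\le M$. By Theorem~\ref{Decay} and uniqueness in domains of dependence, $F$ extends uniquely to $t\ge t_0$.

Lemma~\ref{Asym} applies to both $F$ and $\tilde F$, with a constant independent of $T$ and $\ve_0$. The bound $|\beta|\le C\tau^{-1}$ gives (\ref{As1}). Writing $a_\pm=2(\pa_2\theta_\pm,-\pa_1\theta_\pm)$, we get (\ref{As2}) from (\ref{Conv}) and (\ref{Exp}).

On the slice $t=T$, the pair $(u_\pm,x)$ takes every value in $\R^3$. We may therefore use (\ref{Conv}) at time $T$ to compare $a_\pm$ with $\tilde a_\pm$, and then use it again at later times. This gives
$$
\sup_{t\ge T}\bigl(|v_\pm-\tilde v_\pm|+|\beta-\tilde\beta|\bigr)\le\sup_{t=T}|v_\pm-\tilde v_\pm|+CT^{-\gamma}.
$$
Choosing first $T$ large and then $\ve_0$ small, we obtain $|F-\tilde F|\le\ve$.
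\end{proof}

To obtain Theorem~\ref{Main}, we translate the time so that the data are given at $t_0=R+1$. We then apply Theorem~\ref{Stab} to $\tilde F=F^*$, for which $\M=0$.\qed
\medskip

{\it Remark}. In the Maxwell case, Theorem~\ref{Stab} also gives the stability of explicit solutions with arbitrarily large fast radiation. Let $\Psi$ be any solution of $(\pa_t^2-\pa_z^2-\Delta)\Psi=0$ with $C_0^\infty$ data and $\Omega\Psi=0$. Then $f=d(\pa_1\Psi\,dx_2-\pa_2\Psi\,dx_1)$ is a vacuum Maxwell field. If $\vartheta$ is the polar angle of $x$, then
$$
dx_1\wedge dx_2+f=d(r^2/2+r\pa_r\Psi)\wedge d\vartheta,
$$
so this form solves (\ref{FFE}) for large $t$. By the Huygens principle, $f$ is supported in a spherical shell of fixed thickness, which lies in $\K$ after a time translation. Take $\psi_\pm\in C_0^\infty(\R^3)$, of any size, such that the two packets travel behind this shell. Then $\tilde F=F^*+f$ is a solution for $t\ge t_0$, if $t_0$ is large.

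For this solution $W$ is a smooth function of $D_\pm\nabla\Psi$ and $\Delta\Psi$ which vanishes at zero. The fields $\Gamma$ preserve free waves with compactly supported data, so $|W|_8\le C/t$. For fixed $(\tau,\eta)$, the support of $W$ has area at most $Ct$. Hence
$$
\int\bigl\||W|_8\bigr\|^2d\eta\le C\int\frac{d\eta}{\tau\cosh\eta}\le C\tau^{-1}.
$$
The fields $w_\pm$ are radial and axisymmetric, so $J_\pm=0$. Thus $\M$ is bounded, and Theorem~\ref{Stab} shows that $\tilde F$ is stable under perturbations with no symmetry.

\end{document}
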